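\documentclass[reqno,11pt]{amsart}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb,fullpage,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbR}{\mathbb R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cT}{\mathcal T}
\newcommand{\rd}{\mathrm d}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\Ob}{\mathrm{Ob}}
\newcommand{\Mbar}{\overline{\mathrm M}}
\newcommand{\qbinom}{\genfrac{[}{]}{0pt}{}}

\begin{document}

\title{Orbifold Looijenga pairs: the log-local correspondence via flat sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bousseau, Brini and van Garrel proved the numerical log-local correspondence for three families of orbifold log Calabi--Yau surfaces, by computing one side with scattering diagrams and the other with a mirror theorem. We give a direct proof, which computes neither side and uses no degeneration. A line bundle on a pointed genus zero curve has a unique connection with a pole at the marking. Differentiating the equations of the boundary with these connections localises the local invariant on the very curves counted by the log invariant. The argument works for any number of boundary components. We then recover the genus zero closed formulas by counting polynomials, and shorten the proof of the all genus log-open correspondence for the same families.
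\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In \cite{BBvG21}, Bousseau, Brini and van Garrel compare the log, local and open Gromov--Witten (GW) theories of three infinite families of orbifold Looijenga pairs $(Y,D=D_1+\dots+D_l)$. To describe them, fix coprime positive integers $a,b$. Let $x,y$ be the coordinates of weights $a,b$ on the chart $\bbC^2\subset\bbP(1,a,b)$, and let $D_1$ be the complement of this chart.

\begin{description}
\item[Example I] $Y=\bbP(1,a,b)$ and $D_2$ is the closure of $\{xy=1\}$. A general member of $|-K_Y-D_1|$ has this form in suitable coordinates.
\item[Example II] $Y$ is the blow-up of Example I at $(1,1)$, with the strict transform of the boundary.
\item[Example III] $Y$ is the blow-up of $\bbP(1,a,b)$ at $(1,0)$, and $D_2$, $D_3$ are the strict transforms of the closures of $\{y=0\}$, $\{x=0\}$.
\end{description}

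Our main purpose is to give a short proof of their log-local correspondence \cite[Theorem 2.1]{BBvG21}. The original proof treats each family separately. It computes the log invariants through the correspondence between log curves and broken lines, and the local invariants through the twisted orbifold mirror theorem, followed for $l=3$ by a reconstruction argument. The proof here occupies Sections \ref{sec:tech} and \ref{sec:proof}. Beyond the definitions of the invariants, its ingredients are the residue theorem, Serre duality, generic smoothness and the divisor equation.

Section \ref{sec:ex}, on which that proof does not depend, recovers the closed formulas and the log-open correspondence \cite[Theorem 2.2]{BBvG21}. In genus zero this is again elementary. In higher genus we keep the two general tools used in \cite{BBvG21}, the broken line formula and the topological vertex. The simplification there is on the open side, where one identity replaces three separate $q$-series summations. We do not revisit the BPS and quiver statements of \cite{BBvG21}.

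\section{Setup and main results}

\subsection{The enumerative theories}

Let $Y$ be a normal complex projective surface and $D=D_1+\dots+D_l$, with $l\ge2$, an anticanonical cycle of smooth rational curves. A \emph{corner} is a point lying on two of the $D_j$. We assume that $(Y,D)$ is \'etale locally toric, and that $Y$ is the coarse space of a smooth Deligne--Mumford stack $\cY$ with $\cY\to Y$ an isomorphism away from the corners. Fix a nowhere vanishing logarithmic $2$-form $\Omega$ on $(Y,D)$, and a curve class $d$ such that the numbers
\[
n_j:=d\cdot D_j
\]
are positive integers. We write $q=e^{\mathrm i\hbar}$ and $[n]=q^{n/2}-q^{-n/2}$, and form $q$-factorials and $q$-binomials from these. Binomials and multinomials with a negative lower entry are zero.

\subsubsection{Log GW invariants}
Let $\Mbar^{\log}_g$ be the space of basic stable log maps to $(Y,D)$ of genus $g$ and class $d$ \cite{AC,GS}, with interior markings $p_1,\dots,p_{l-1}$ and a marking $z_j$ of contact order $n_j$ along $D_j$ for each $j$. With $\ev_i$ the evaluation at $p_i$, put
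\[
N^{\log}_{g,d}=\int_{[\Mbar^{\log}_g]^{\rm vir}}(-1)^g\lambda_g\prod_{i=1}^{l-1}\ev_i^*[{\rm pt}],
\qquad
\mathsf N^{\log}_d=\big(2\sin\tfrac\hbar2\big)^{2-l}\sum_{g\ge0}N^{\log}_{g,d}\,\hbar^{2g-2+l},
\]
and $N^{\log}_d=N^{\log}_{0,d}$.

\subsubsection{Local GW invariants}
Let $\Mbar_{0,r}(\cY,d)$ be the space of genus zero twisted stable maps with $r$ untwisted markings \cite{AGV}, with universal curve $\pi$ and universal map $f$. Put $L_j=f^*\cO_\cY(D_j)$ and $\Ob_j=-R\pi_*L_j^{-1}$. Then
\begin{equation}\label{eq:defloc}
N^{\rm loc}_d=\int_{[\Mbar_{0,l-1}(\cY,d)]^{\rm vir}}\prod_{j=1}^l c_{n_j-1}(\Ob_j)\prod_{i=1}^{l-1}\ev_i^*[{\rm pt}].
\end{equation}
If $D_j$ is nef, then $L_j^{-1}$ has no sections on any fibre, and $\Ob_j=R^1\pi_*L_j^{-1}$ is the usual obstruction bundle, of rank $n_j-1$.

\subsubsection{Open GW invariants}
In Examples I--III put
\[
k=d\cdot D_1,\qquad m=d\cdot E,\qquad \alpha=ak-m,\qquad \beta=bk-m,\qquad n=\alpha+\beta+m,
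\]
where $E$ is the exceptional curve and $m=0$ in Example I. In the notation of \cite{BBvG21}, $k=d_0$ and $m=d_0-d_1$. That paper attaches to each example a toric Calabi--Yau threefold with $l-1$ outer branes, and to $d$ a relative class, as follows.
\[
\begin{array}{c|c|c|c|c|c}
&(n_1,\dots,n_l)&\text{threefold}&\text{framings}&\text{windings}&\text{degree on }\bbP^1\\\hline
\text{I}&(k,n)&\bbC^3&b/a&ak&\\
\text{II}&(k,n)&\cO_{\bbP^1}(-1)^{\oplus2}&b/a-1&ak&\alpha\\
\text{III}&(k,\beta,ak)&\bbC^3&a/b-1,\ 0&bk,\ \beta&
\end{array}
\]
The $j$th winding number is $r_jn_j$, where $r_j$ is the denominator of the $j$th framing. We write $\mathsf O_d$ for the all genus series of connected open invariants in this class, with one boundary circle on each brane. Its expression by the topological vertex is recalled in Section \ref{sec:open}.

\subsection{The correspondences}

\subsubsection{Numerical log-local}

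\begin{thm}\label{thm:loc}
Suppose that every curve in $Y$ meets $D$ and that every $D_j$ is nef, or that $(Y,D)$ is any of Examples I--III. Then
\[
N^{\rm loc}_d=\Bigg(\prod_{j=1}^l\frac{(-1)^{n_j-1}}{n_j}\Bigg)N^{\log}_d.
\]
\end{thm}

In the examples, every curve other than $E$ meets $D_1$, and $E$ meets $D_2$. All the $D_j$ are nef, except in Example III with $a>b$, where $D_2^2=b/a-1$. That case needs only a few extra lines (Section \ref{sec:nonnef}).

For a smooth divisor, the correspondence is due to van Garrel, Graber and Ruddat \cite{vGGR}, who prove it by degeneration to the normal cone. For smooth surfaces with $l=2$, proofs by logarithmic degeneration are given in \cite[Section 5]{BBvG24} and \cite[Theorem B]{vGNS}, and it is remarked in \cite{BBvG21} that the first of these extends to orbifolds. For Looijenga pairs with $l>2$, the proofs in \cite{BBvG24,BBvG21} compute both sides. At the level of cycles, the normal crossings version is false \cite{NR}.

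\subsubsection{Log-open}

\begin{thm}[{\cite[Theorem 2.2]{BBvG21}}]\label{thm:open}
We have
\begin{equation}\label{eq:closed}
\mathsf N^{\log}_d=\frac{[n]!}{[\alpha]!\,[\beta]!\,[m]!}\quad\text{in Examples I, II},\qquad
\mathsf N^{\log}_d=\frac{[ak\beta]}{[1]}\qbinom{ak}{m}\quad\text{in Example III},
\end{equation}
and in all three examples
\begin{equation}\label{eq:logopen}
\mathsf O_d=[1]^{l-2}\,\frac{(-1)^{n_l-1}}{[n_l]}\prod_{j=1}^{l-1}\frac{(-1)^{r_jn_j-1}}{r_jn_j}\ \mathsf N^{\log}_d.
\end{equation}
\end{thm}

\subsubsection{Geometric motivation}
Let $f\colon\bbP^1\to\cY$ have class $d$ and image not in $D$, and put $z_j=\infty$. The equation of $D_j$ pulls back to a polynomial $s$ of degree at most $n_j$, and maximal tangency at $z_j$ says that $\rd s=0$. The derivative $\rd s$ lies in $H^0(L_j\otimes\omega(z_j))$, which by Serre duality is an extension of $L_j|_{z_j}$ by the dual of $\Ob_j$. So the Euler class that defines the local theory is, up to a sign and a divisor, the class of the tangency condition. Our observation is that $\rd s$ extends canonically to all nodal curves of genus zero.

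We do not know of an earlier use of this section. The class that it represents was identified in \cite[Theorem A]{BNTY}, by degeneration, with the virtual class of maps to a root stack. Condition $(*)$ below comes from Gathmann's description of relative stable maps \cite{Ga}. The proof of Proposition \ref{prop:general} adapts the classical dimension bound for families of curves with tangency conditions, as in \cite{CH}. For smooth pairs, the enumerativity of $N^{\log}_d$, which we reprove on the way, is due to Mandel \cite[Proposition 6.1]{Man}.

\subsection{The techniques}\label{sec:tech}

Let $\pi\colon C\to S$ be a family of genus zero nodal curves, possibly twisted at the nodes. Let $\omega$ be the relative dualising sheaf and $z$ a section through the smooth locus. A \emph{connection with pole at $z$} on a line bundle $L$ is an $\cO_S$-linear map $\nabla\colon L\to L\otimes\omega(z)$ satisfying the Leibniz rule for $\rd\colon\cO_C\to\omega$.

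\begin{lem}\label{lem:exists}
Every line bundle on $C$ has exactly one connection with pole at $z$.
\end{lem}

\begin{proof}
Such connections exist \'etale locally, and they form a torsor under $\omega(z)$. On each fibre, $H^1(\omega(z))=H^0(\cO(-z))^\vee=0$ and $\chi(\omega(z))=0$. Twisting plays no role here, since $\omega$ is pulled back from the coarse curve. Hence $R\pi_*\omega(z)=0$, and the torsor has exactly one section.
\end{proof}

By uniqueness, this connection commutes with base change.

\begin{lem}\label{lem:connected}
Let $S$ be a point, and let $L$ have non-negative degree on every component of $C$. If $s\in H^0(C,L)$ satisfies $\nabla s=0$, then every connected component of $\{s=0\}$ contains $z$.
\end{lem}

\begin{proof}
A tensor power of $(L,s,\nabla)$ descends to the coarse curve, so we may assume that $C$ is untwisted. Let $K$ be a connected component of $\{s=0\}$ with $z\notin K$. Glue $(L,\nabla)$ near $K$ to $(\cO,\rd)$ on $C\setminus K$ by identifying the flat sections $s$ and $1$. This gives a line bundle $L'$ with a connection $\nabla'\colon L'\to L'\otimes\omega$, and a section whose zero set is $K$.

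Take a rational section $\sigma$ of $L'$ that is invertible at the nodes. The residue of $\nabla'\sigma/\sigma$ at a smooth point is the order of $\sigma$, and its two residues at a node cancel. By the residue theorem, $\deg L'=0$.

On the other hand, $L'$ agrees with $L$ on the components inside $K$, so it has non-negative degree there. On each other component it has a non-zero section. At least one of these other components meets $K$, and the section vanishes at that point. So $\deg L'>0$, a contradiction.
\end{proof}

\section{The log-local correspondence}\label{sec:proof}

Fix general points $P_1,\dots,P_{l-1}\in Y$. Let $\cT$ be the set of isomorphism classes of maps $f\colon(\bbP^1,p_1,\dots,p_{l-1},z_1,\dots,z_l)\to Y$ of class $d$ that avoid the corners and satisfy
\begin{equation}\label{eq:T}
f(p_i)=P_i,\qquad f^*D_j=n_jz_j\qquad\text{for all }i,j.
\end{equation}
These maps have no automorphisms, since they have at least three markings. We will express both invariants in terms of $|\cT|$.

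\subsection{Curves through general points}

\begin{prop}\label{prop:general}
Suppose that every curve in $Y$ meets $D$. Let $f\colon(C,p_i,z_j)\to Y$ be a genus zero stable map of class $d$, with $f(p_i)=P_i$ for all $i$, such that
\begin{equation}
f^{-1}(D_j)\text{ is connected and contains }z_j,\text{ for every }j.\tag{$*$}
\end{equation}
Then $f\in\cT$, and $f$ has no non-zero first order deformation preserving \eqref{eq:T}.
\end{prop}

\begin{proof}
Cover the space of stable maps by finitely many families $F$, over smooth connected bases $B$, in which the combinatorial type is constant. By the type we mean the marked dual graph, the set of contracted components, and the configuration of components and points forming each $f^{-1}(D_j)$. We arrange that the components form smooth families and that these points form disjoint sections. Let $f$ be the member over $o\in B$. By generic smoothness and the generality of the $P_i$, the evaluation map $B\to Y^{l-1}$ is submersive at $o$.

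Call a component $A$ of $C$ \emph{active} if it is neither contracted nor mapped into $D$. For such a component, $R_A=A\cap f^{-1}(D)$ is finite and non-empty. Given $v\in T_oB$, lift it locally along $A$ to a vector field $\tilde v$ tangent to the sections, and put $\eta_v=(\iota_{\tilde v}F^*\Omega)|_A$. This does not depend on the lift, because a $2$-form restricts to zero on a curve. Since $\Omega$ is logarithmic, we obtain a linear map
\[
\eta\colon T_oB\longrightarrow\bigoplus_{A\text{ active}}H^0\big(A,\omega_A(R_A)\big).
\]

\emph{Step 1: $f$ avoids the corners.} Suppose that $\eta_v=0$. Then, away from $R_A$, the field $F_*\tilde v$ lies in the line subbundle of $f^*T_Y|_A$ that is generically spanned by $\rd f$. Evaluate it at $p_i$ or, if $p_i$ lies on a contracted subtree, at a node joining that subtree to an active component. We find that $\rd\ev_i(v)$ lies in a line of $T_{P_i}Y$ that does not depend on $v$. By submersivity, $\operatorname{rank}\eta\ge l-1$.

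Let $c$ be the number of connected components of $f^{-1}(D)$. By $(*)$ we have $c\le l$. Form the bipartite graph whose vertices are these $c$ sets and the active components, with one edge for each point of each $R_A$. Since $C$ has genus zero, this graph has no cycles, so it has fewer edges than vertices. Therefore
\begin{equation}\label{eq:chain}
l-1\ \le\ \operatorname{rank}\eta\ \le\ \sum_{A\text{ active}}\big(|R_A|-1\big)\ \le\ c-1\ \le\ l-1.
\end{equation}
So $\eta$ is surjective and $c=l$. The latter says that the sets $f^{-1}(D_j)$ are disjoint, that is, $f$ avoids the corners. Each $D_j$ contains a corner, so no component maps onto $D_j$. Hence $f$ contracts $f^{-1}(D_j)$ to the point $f(z_j)$. The same holds for the nearby members of the family.

\emph{Step 2: $C$ is irreducible.} Let $\theta_j(v)$ be the value of the $1$-form $\operatorname{Res}_{D_j}\Omega$ on the velocity of the point $f(z_j)\in D_j$. Up to a global sign, the residue of $\eta_v$ on $A$ over $D_j$ is $(f_*A\cdot D_j)\,\theta_j(v)$. A form with simple poles on $\bbP^1$ is determined by its residues, so $\theta\colon T_oB\to\bbC^l$ has rank at least $l-1$. By the residue theorem,
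\[
\sum_{j=1}^l(f_*A\cdot D_j)\,\theta_j=0\qquad\text{for every active }A.
\]
The non-zero vectors $(f_*A\cdot D_j)_j$ are thus proportional to one another, and hence to their sum $(n_j)_j$. So every active component meets every $f^{-1}(D_j)$, and \eqref{eq:chain} allows only one active component.

The rest of $C$ consists of contracted trees, each attached at one node. By stability, each such tree carries at least two markings. But the markings have distinct images. So $C=\bbP^1$ and $f\in\cT$.

\emph{Step 3: $f$ is rigid.} Put $R=\sum_jz_j$. The line bundle $\omega_C(R)$ has degree $l-2\ge0$ and $\eta$ is surjective, so the sections $\eta_v$ of $\omega_C(R)$ have no common zero. As $\eta_v=\Omega(F_*\tilde v,\rd f(\cdot))$, the logarithmic differential
\[
\rd f\colon T_C(-R)\to f^*T_Y(-\log D)
\]
vanishes nowhere, and $\Omega$ identifies its cokernel with $\omega_C(R)$. First order deformations preserving \eqref{eq:T} are the sections of this cokernel that vanish at the $l-1$ points $p_i$. There are none, since the degree is $l-2$.
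\end{proof}

We will use rigidity in the following way. Suppose that a space has a perfect obstruction theory of virtual dimension $N$, and that $N$ local equations cut out a reduced point without automorphisms. Then the tangent space at this point has dimension at most $N$, so the obstruction space vanishes. The point therefore contributes $1$ to the virtual intersection number.

\subsection{Log GW invariants}

Let $f$ be a point of $\Mbar^{\log}_0$ with $f(p_i)=P_i$. Choose $N>0$ such that $ND_j$ is Cartier on $Y$, and let $s$ be the canonical section of $f^*\cO_Y(ND_j)$. A local equation $h$ of $ND_j$ gives a trivialisation in which $s=f^*h$. It also gives a section $f^\flat h$ of the log structure of $C$ that lifts $f^*h$.

The operators $\rd-\dlog f^\flat h$ glue to a connection, which kills $s$ because $\rd(f^*h)=f^*h\cdot\dlog f^\flat h$. The residue of $\dlog f^\flat h$ at a marking is $N$ times its contact order with $D_j$, so this is a connection with pole at $z_j$. The set $f^{-1}(D_j)$ is non-empty since $n_j>0$, and Lemma \ref{lem:connected} gives $(*)$. By Proposition \ref{prop:general}, the underlying map lies in $\cT$.

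On the open locus where the domain is smooth and does not map into $D$, the basic log structure is trivial. A family of log maps there is the same as a family of maps with $f^*D_j=n_jz_j$. So the $2(l-1)$ equations $\ev_i=P_i$ cut out the set $\cT$ with its reduced structure. The virtual dimension is $2(l-1)$, and therefore
\begin{equation}\label{eq:logcount}
N^{\log}_d=|\cT|.
\end{equation}

\subsection{Local GW invariants}

Work on $M=\Mbar_{0,2l-1}(\cY,d)$, with markings $p_i$ and $z_j$, and put $V_j=\pi_*(L_j\otimes\omega(z_j))$. By Serre duality, $R^1\pi_*(L_j\otimes\omega)=0$ and $\pi_*(L_j\otimes\omega)=\Ob_j^\vee$. Taking the residue at $z_j$ gives an exact sequence of vector bundles
\[
0\longrightarrow\Ob_j^\vee\longrightarrow V_j\longrightarrow\ev_{z_j}^*\cO_\cY(D_j)\longrightarrow0.
\]
So $V_j$ has rank $n_j$, and
\begin{equation}\label{eq:euler}
c_{n_j}(V_j)=(-1)^{n_j-1}\,c_{n_j-1}(\Ob_j)\,\ev_{z_j}^*D_j.
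\end{equation}
The virtual class and the bundles $\Ob_j$ are pulled back along the maps forgetting the $z_j$. The divisor equation \cite[Section 8]{AGV} therefore gives
\begin{equation}\label{eq:integral}
\int_{[M]^{\rm vir}}\prod_{j=1}^lc_{n_j}(V_j)\prod_{i=1}^{l-1}\ev_i^*[{\rm pt}]=\Bigg(\prod_{j=1}^l(-1)^{n_j-1}n_j\Bigg)N^{\rm loc}_d.
\end{equation}

Let $s_j$ be the canonical section of $L_j$, and let $\nabla_j$ be the connection on $L_j$ with pole at $z_j$ given by Lemma \ref{lem:exists}. Then $\nabla_js_j$ is a section of $V_j$ over all of $M$. The left side of \eqref{eq:integral} localises to
\[
Z=\{\nabla_js_j=0,\ \ev_i=P_i\ \text{ for all }i,j\}\subset M.
\]
By Lemma \ref{lem:connected}, the coarse map of a point of $Z$ satisfies $(*)$. By Proposition \ref{prop:general} it lies in $\cT$. In particular, the domain and the image carry no stack structure.

Consider now a family of maps with smooth domains, none of them mapping into $D$. Locally on the base, $L_j\cong\cO(n_jz_j)$, and then $\nabla_j=\rd$ by uniqueness. In a coordinate with pole at $z_j$, the section $s_j$ is a polynomial. It satisfies $\rd s_j=0$ exactly when it is constant along the fibres, that is, when $f^*D_j=n_jz_j$. Thus $Z$ is defined by \eqref{eq:T} as a scheme, and by rigidity it is the set $\cT$ with its reduced structure.

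The number of equations defining $Z$ is $\sum_jn_j+2(l-1)$, which is the virtual dimension of $M$. So \eqref{eq:integral} equals $|\cT|$. Together with \eqref{eq:logcount}, this proves Theorem \ref{thm:loc} when the $D_j$ are nef.

\subsection{Example III with $a>b$}\label{sec:nonnef}

Nefness of $D_2$ was used only to ensure that $L_2$ has non-negative degree on every component of the domain. This remains true on the open locus $U$ of maps whose image does not contain $D_2$.

Every genus zero map through $P_1$ with $f^{-1}(D_1)$ and $f^{-1}(D_3)$ connected lies in $U$. Indeed, let $A$ be a non-contracted component through $P_1$. Its image meets $D_1$ and $D_3$, which are pulled back from ample divisors on $\bbP(1,a,b)$. So $f^{-1}(D_1)\cup A\cup f^{-1}(D_3)$ is connected. A component covering $D_2$ would meet this set in at least two points without lying in it, which is impossible in genus zero.

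Since $D_1$ and $D_3$ are nef, Lemma \ref{lem:connected} now shows that all log maps through the $P_i$ lie in $U$, and \eqref{eq:logcount} follows as before. On the local side, \eqref{eq:integral} holds with $c_{n_2}(V_2)$ replaced by the right side of \eqref{eq:euler}. Impose first the conditions $\nabla_1s_1=\nabla_3s_3=0$ and $\ev_i=P_i$. They localise the integral to a proper substack contained in $U$. Over $U$, the sheaf $V_2$ is a vector bundle satisfying \eqref{eq:euler}, and the rest of the argument is unchanged. This completes the proof of Theorem \ref{thm:loc}.\qed

\section{Examples I--III}\label{sec:ex}

\subsection{Local GW invariants}

By Section \ref{sec:proof}, both genus zero theories are solved once $|\cT|$ is known.

\begin{prop}
We have $|\cT|=\dfrac{n!}{\alpha!\,\beta!\,m!}$ in Examples I and II, and $|\cT|=ak\beta\dbinom{ak}{m}$ in Example III.
\end{prop}

\begin{proof}
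Choose the coordinate $t$ on $\bbP^1$ with $(z_1,z_l,p_1)=(\infty,0,1)$. A map in $\cT$ is then given by polynomials $x(t),y(t)$ of degrees $ak,bk$. The pullback of $E$ is cut out by a polynomial $e$ of degree $m$, where $e=1$, $\gcd(x-1,y-1)$, $\gcd(x-1,y)$ in Examples I, II, III respectively. In particular, $\cT$ is empty unless $m,\alpha,\beta\ge0$.

In Example III, tangency means that $x=x(P_1)\,t^{ak}$ and $y=c\,e(t)(t-z_2)^\beta$. There are $\binom{ak}{m}$ choices for the monic factor $e$ of $x-1$. The value $x(P_2)$ leaves $ak$ choices for $p_2$. The ratio $y(P_2)/y(P_1)$ then leaves $\beta$ choices for $z_2$, after which $c$ is determined. As this ratio is general, $z_2$ is neither $0$, nor $\infty$, nor a root of $x-1$. So every choice gives an element of $\cT$.

In Examples I and II, write $P_1=(1+\xi,1+\zeta)$, $x=1+\xi eg$ and $y=1+\zeta eh$, with $e(1)=g(1)=h(1)=1$. Tangency means that $(xy-1)/e$ is a multiple of $t^n$. In homogeneous form this reads
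\begin{equation}\label{eq:poly}
\xi\,e(1)h(1)\,g+\zeta\,e(1)g(1)\,h+\xi\zeta\,egh=(\xi+\zeta+\xi\zeta)\,e(1)g(1)h(1)\,t^n.
\end{equation}
The two sides always agree at $t=1$, so \eqref{eq:poly} is a system of $n$ equations of tridegree $(1,1,1)$ in $(e,g,h)\in\bbP^m\times\bbP^\alpha\times\bbP^\beta$.

No solution has $e(1)=0$, as this would force $egh=0$. If $g(1)=0$, then $\zeta eh=-e(1)h(1)$. Setting $t=1$ and using $\zeta\ne-1$ gives $eh=0$, which is again impossible. The same applies to $h(1)$. The solution scheme is thus both projective and affine, hence finite. By B\'ezout's theorem its length is $n!/(\alpha!\,\beta!\,m!)$.

It remains to see that each solution is a reduced point belonging to $\cT$. Since $n>\alpha,\beta$, the polynomials $e,g,h$ have full degree. In Example II we must also check that $g$ and $h$ are coprime. By \eqref{eq:poly}, their gcd is $t^i$ for some $i<n$. If $i>0$, then $(x,y)$ is a map of class $d-iE$ that meets $D_2$ only at $t=0$, in the point $E\cap D_2$. Attach there a contracted component carrying $z_2$, and attach to it a degree $i$ cover of $E$ totally ramified at the node. The result is a reducible stable map satisfying $(*)$, which contradicts Proposition \ref{prop:general}.

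Finally, by rigidity, a tangent vector $(\dot e,\dot g,\dot h)$ at a normalised solution leaves $eg$ and $eh$ unchanged. So $e$ divides $\dot eg$ and $\dot eh$, and hence divides $\dot e$. As $\dot e(1)=0$ and $\deg\dot e\le m$, we get $\dot e=0$, and then $\dot g=\dot h=0$.
\end{proof}

\subsection{Log GW invariants}

Both sides of Theorem \ref{thm:open} will be read off from
\[
\Phi_N(t)=\prod_{i=1}^N\big(1+q^{i-\frac{N+1}2}t\big)=\exp\sum_{r\ge1}\frac{(-1)^{r-1}[Nr]}{r\,[r]}\,t^r.
\]
The two forms of the $q$-binomial theorem are
\begin{equation}\label{eq:qbin}
\Phi_N(t)=\sum_{i\ge0}\qbinom Ni t^i,\qquad \frac1{\Phi_N(-t)}=\sum_{i\ge0}\frac{[N]}{[N+i]}\qbinom{N+i}{i}t^i.
\end{equation}

We use the broken line formula of \cite[Proposition 4.2]{BBvG24}, as it is applied to log smooth pairs in \cite{BBvG21}; see also \cite[Section 2.1]{BS}. The case we need is as follows. Suppose that, up to corner blow-ups, $(Y,D)$ is a toric pair blown up at one or two smooth boundary points. Let $\rho_i$ be the primitive rays of the divisors containing these points, assumed to form a lattice basis if there are two, and let $E_i$ be the exceptional curves. The walls are the lines $\bbR\rho_i$, with functions $1+t_i\mathsf z^{\rho_i}$. If there are two points, there is one more wall $\bbR_{\le0}(\rho_1+\rho_2)$, with function $1+t_1t_2\mathsf z^{\rho_1+\rho_2}$.

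A broken line carrying a monomial $c\,\mathsf z^\mu$ travels in the direction $-\mu$. When it crosses a wall $1+t\mathsf z^\rho$, its monomial is multiplied by one term of $\Phi_{|\det(\mu,\rho)|}(t\mathsf z^\rho)$. Let $\mu_j$ be $n_j$ times the primitive ray of $D_j$. Consider the $l$-tuples of broken lines that come from infinity with monomials $\mathsf z^{\mu_j}$, end at a fixed general point, and have final exponents summing to zero. Weight each tuple by the product of its final coefficients. For $l=3$, multiply also by $[\Delta]/[1]$, where $\Delta$ is the absolute value of the determinant of two of the final exponents. Then $\mathsf N^{\log}_d$ is the coefficient of $\prod_it_i^{d\cdot E_i}$ in the sum of the weights.

\begin{proof}[Proof of \eqref{eq:closed}]
This is the calculation of \cite{BBvG21} in other coordinates. Put the endpoint in the open first quadrant.

In Examples I and II, use the torus with coordinates $(x,xy-1)$. Then $\mu_1=-k(a,a+b)$ and $\mu_2=(0,n)$. We have $\rho_1=(1,0)$ with $E_1=\{x=0\}$ of degree $ak$, and in Example II also $\rho_2=(0,1)$ with $E_2=E$. All exponents on the second line have non-negative entries. Traced backwards from the endpoint, it therefore stays in the first quadrant and meets no wall.

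So the first line ends with exponent $(0,-n)$. Traced backwards, it crosses the horizontal axis, where its exponent becomes $(-i,-n)$ with $i\le n$. Here $i>0$, since otherwise it meets no further wall and cannot have started with $\mu_1$. It then crosses the vertical axis, where its exponent becomes $(-i,-n-j)$, with $j=0$ in Example I. Since $i\le n$, it never reaches the diagonal wall. Thus $(i,j)=(ak,m)$, and
\[
\mathsf N^{\log}_d=\qbinom{n}{ak}\qbinom{ak}{m}=\frac{[n]!}{[\alpha]!\,[\beta]!\,[m]!}.
\]

In Example III, use the torus with coordinates $(x,y)$. Then $\mu_1=-k(a,b)$, $\mu_2=(0,\beta)$, $\mu_3=(ak,0)$, and the only wall has $\rho_1=(0,1)$. Only the first line crosses it, and this line must end with exponent $(-ak,-\beta)$. It picks up $\qbinom{ak}{m}t_1^m$, and $\Delta=ak\beta$.
\end{proof}

\subsection{Open GW invariants}\label{sec:open}

In this subsection $s_\lambda,h_r,e_r,p_r$ are the usual symmetric functions \cite{Mac}. Evaluation at $q^\rho=(q^{-1/2},q^{-3/2},\dots)$ is the specialisation $p_r=1/[r]$. Put $\kappa(\lambda)=2\sum_{(i,j)\in\lambda}(j-i)$, and for a framing $f$ put $F_f(\lambda)=(-1)^{f|\lambda|}q^{f\kappa(\lambda)/2}$. The number $f|\lambda|$ will always be an integer.

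We use the phase conventions of \cite{BBvG21}. The topological vertex \cite{AKMV,LLLZ,MOOP} gives the following amplitudes, after division by the closed partition function:
\begin{align*}
\text{I:}&\quad W_\lambda=F_{b/a}(\lambda)\,s_\lambda(q^\rho),\\
\text{II:}&\quad W_\lambda=F_{b/a-1}(\lambda)\,s_\lambda(q^\rho)\prod_{(i,j)\in\lambda}(1-Qq^{j-i}),\\
\text{III:}&\quad W_{\lambda\nu}=(-1)^{|\lambda|}F_{a/b}(\lambda)\sum_\delta s_{\lambda^t/\delta}(q^\rho)\,s_{\nu/\delta}(q^\rho).
\end{align*}
Here $Q$ records the degree on $\bbP^1$. A single boundary circle of winding $w$ is extracted by summing over the hooks $(w-i,1^i)$ with weights $(-1)^i/w$. In Example III, passing to connected invariants removes the term $\delta=\emptyset$.

The point is to sum over hooks before specialising, using the following standard identity.

\begin{lem}\label{lem:hook}
Let $N=fw\neq0$ and $G_N(t)=\exp\sum_{r\ge1}[Nr]\,p_rt^r/r$. Then
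\[
\sum_{i=0}^{w-1}(-1)^iq^{f\kappa(w-i,1^i)/2}\,s_{(w-i,1^i)}=\frac1{[N]}\operatorname{Coeff}_{t^w}G_N(t).
\]
\end{lem}

\begin{proof}
With $u=q^{N/2}$, the coefficient of $t^w$ in $G_N$ is $\sum_{i=0}^w(-1)^iu^{w-2i}h_{w-i}e_i$. Pieri's rule gives $h_{w-i}e_i=s_{(w-i,1^i)}+s_{(w-i+1,1^{i-1})}$, with one term absent for $i=0$ and for $i=w$. The coefficient therefore equals $(u-u^{-1})\sum_{i<w}(-1)^iu^{w-1-2i}s_{(w-i,1^i)}$. Finally, $\kappa(w-i,1^i)=w(w-1-2i)$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:logopen}]
By the hook-content formula \cite[I.3, Example 3]{Mac}, the specialisation $p_r=(Q^r-1)/[r]$ sends $s_\lambda$ to $s_\lambda(q^\rho)\prod_{(i,j)\in\lambda}(Q-q^{i-j})$. So in Example II, $W_\lambda$ is this specialisation of $F_{b/a}(\lambda)s_\lambda$. Apply Lemma \ref{lem:hook} with $w=ak$ and $N=bk$. The series $G_N$ specialises to $\Phi_N(-t)/\Phi_N(-Qt)$. Taking the coefficient of $Q^\alpha t^{\alpha+m}$ by \eqref{eq:qbin}, and using $N+\alpha=n$, we get
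\[
\mathsf O_d=\frac{(-1)^{bk+m}}{ak\,[n]}\qbinom{bk}{m}\qbinom{n}{\alpha}=\frac{(-1)^{n+ak}}{ak\,[n]}\,\mathsf N^{\log}_d.
\]
In Example I, $G_N$ specialises to $1/\Phi_N(-t)$, which gives the same formula with $m=0$.

In Example III, the alternating sum of the $s_\nu$ over hooks of size $\beta$ is $p_\beta$. This is primitive for the coproduct. Hence the alternating sum over $\nu$ and the sum over $\delta\ne\emptyset$ together apply the skewing operator $p_\beta^\perp=\beta\,\partial/\partial p_\beta$ to $s_{\lambda^t}$. Apply Lemma \ref{lem:hook} to the sum over $\lambda$, with $w=bk$ and $N=ak$. Transposing $\lambda$ replaces $p_r$ by $(-1)^{r-1}p_r$ in $G_N$. The operator $p_\beta^\perp$ multiplies the resulting exponential by $(-1)^{\beta-1}[N\beta]t^\beta$, and this exponential specialises to $\Phi_N(t)$. Since $bk-\beta=m$, we get
\[
\mathsf O_d=\frac{(-1)^{ak+bk+\beta-1}}{bk\,\beta}\,\frac{[ak\beta]}{[ak]}\qbinom{ak}{m}
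=[1]\,\frac{(-1)^{ak-1}}{[ak]}\,\frac{(-1)^{bk-1}}{bk}\,\frac{(-1)^{\beta-1}}{\beta}\,\mathsf N^{\log}_d.
\]
This completes the proof of Theorem \ref{thm:open}.
\end{proof}

\end{document}
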